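\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\Kloc}{K^{\mathrm{loc}}_{u_o}(\Omega_T)}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Div}{div}

\subjclass[2020]{35A01, 35B65, 35K61, 49J40}

\begin{document}
\title[Clarke's theorem for parabolic equations]{The one-sided bounded slope condition for parabolic equations with non-convex data}
\author{Claude}
\date{Autonomous unpublished manuscript}

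\begin{abstract}
We prove a parabolic counterpart of Clarke's regularity theorem for the problem
\[
\left\{
\begin{array}{ll}
\partial_t u-\Div\big(D_\xi f(t,Du)\big)=0&\text{in }\Omega_T,\\[3pt]
u=u_o&\text{on }\partial_{\mathcal P}\Omega_T,
\end{array}
\right.
\]
where $\Omega$ and $f(t,\cdot)$ are convex. The datum $u_o$ is any Lipschitz function whose trace satisfies the lower bounded slope condition. If $f$ is independent of time, and either $\Omega$ is uniformly convex or $f$ is $p$-coercive, there is a unique variational solution, and
$\operatorname{dist}(x,\partial\Omega)|Du|+t|\partial_tu|\le C$.
In a uniformly convex domain, $C$ does not depend on $f$. If $f$ is merely integrable in time, we obtain local Lipschitz continuity in space for strictly convex domains and subquadratic growth, including linear growth.
\end{abstract}

\maketitle

\section{Introduction and results}

By the Hilbert--Haar theory \cite[Chapter 1]{Giusti}, the functional
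\[
v\mapsto\int_\Omega f(Dv)\dx
\]
has a Lipschitz continuous minimizer for every convex integrand $f$, provided that the boundary datum satisfies the bounded slope condition. This is a strong restriction. For instance, it forces the datum to be affine on flat parts of $\partial\Omega$. Clarke \cite{Clarke} discovered that one half of the condition, which is satisfied by the trace of every convex function on $\R^n$, still yields \emph{local} Lipschitz continuity in convex domains. The gradient may then blow up at the boundary. We refer to \cite{Bousquet,BMT} for subsequent developments.

The two-sided theory was carried over to evolution equations by B\"ogelein, Duzaar, Marcellini and Signoriello \cite{BDMS}. For every convex $f$ they constructed a variational solution that is Lipschitz continuous in space and, if $f\in C^1$, H\"older continuous in time with exponent $\frac12$. Sch\"atzler and Siltakoski \cite{SS} extended this to integrands that are only integrable in time. Lower-order terms and time-dependent lateral data were treated in \cite{RSS} and \cite{BDT}, respectively.

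Much less is known under the one-sided condition. For time-independent, $p$-coercive integrands, B\"ogelein and Stanin \cite{BS} proved local Lipschitz continuity if the whole initial datum is \emph{convex}. Without convexity of the datum, Stanin \cite{Stanin} obtained H\"older continuity. To our knowledge, it has remained open whether Clarke's theorem holds in the parabolic setting for general Lipschitz initial data. The cases of linear growth and of time-dependent integrands were not covered even for convex data.

The present paper addresses these questions. Let $n\ge2$, $T\in(0,\infty)$, and let $\Omega\subset\R^n$ be open, bounded and convex. We write
\[
\Omega_T:=\Omega\times(0,T),\qquad \ell:=\operatorname{diam}\Omega,\qquad d(x):=\operatorname{dist}(x,\partial\Omega),
\]
and denote the parabolic boundary by $\partial_{\mathcal P}\Omega_T$. We study
\begin{equation}\label{eq:pde}
\partial_tu-\Div\big(D_\xi f(t,Du)\big)=0\ \text{ in }\Omega_T,\qquad u=u_o\ \text{ on }\partial_{\mathcal P}\Omega_T.
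\end{equation}
The integrand $f\colon[0,T]\times\R^n\to[0,\infty)$ is assumed to satisfy
\begin{equation}\label{eq:f}
\left\{
\begin{array}{l}
\xi\mapsto f(t,\xi)\text{ is convex for every }t\in[0,T],\\[3pt]
t\mapsto f(t,\xi)\text{ belongs to }L^1(0,T)\text{ for every }\xi\in\R^n.
\end{array}
\right.
\end{equation}
The sign of $f$ is a normalization, since subtracting a function that is affine in $\xi$ does not change the equation. On the datum we assume that, for some $Q>0$,
\begin{equation}\label{eq:datum}
\left\{
\begin{array}{l}
u_o\colon\overline\Omega\to\R\text{ is Lipschitz continuous with constant }Q,\\[3pt]
u_o|_{\partial\Omega}\text{ satisfies the lower bounded slope condition with constant }Q;
\end{array}
\right.
\end{equation}
see Definition \ref{def:bsc}. The upper condition can be treated by passing to $-u$.

Our notion of solution is that of Lichnewsky and Temam \cite{LT}, as used in \cite{BDMS,SS}, but the gradient may be unbounded near $\partial\Omega$. Let $\Kloc$ be the class of functions $u\in C^0(\overline{\Omega_T})$ such that $u=u_o$ on $\partial_{\mathcal P}\Omega_T$ and $Du$ is bounded in $\Omega'\times(0,T)$ for every $\Omega'\Subset\Omega$. A \emph{comparison map} is a function $v\in W^{1,2}(0,T;L^2(\Omega))$ with bounded spatial gradient and $v=u_o$ on $\partial\Omega\times(0,T)$.

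\begin{definition}[Variational solutions]
A function $u\in\Kloc$ is a \emph{variational solution} of \eqref{eq:pde} if
\begin{align}\label{eq:var}
\iint_{\Omega_\tau}f(t,Du)\dx\dt&\le\iint_{\Omega_\tau}\big[\partial_tv\,(v-u)+f(t,Dv)\big]\dx\dt\\
&\quad+\tfrac12\|v(0)-u_o\|_{L^2(\Omega)}^2-\tfrac12\|(v-u)(\tau)\|_{L^2(\Omega)}^2\nonumber
\end{align}
for every $\tau\in(0,T]$ and every comparison map $v$.
\end{definition}

We call a time-independent integrand \emph{$p$-coercive} if $p>1$ and
\begin{equation}\label{eq:coercive}
f(\xi)\ge\mu|\xi|^p-\mu^{-1}\qquad\text{for some }\mu>0\text{ and all }\xi\in\R^n.
\end{equation}
The first theorem requires no upper bound, smoothness or strict convexity of $f$.

\begin{theorem}\label{thm:main}
Let $f\colon\R^n\to[0,\infty)$ be convex and let $u_o$ satisfy \eqref{eq:datum}. Assume one of the following:
\begin{itemize}
\item[(a)] $\Omega$ is $R$-uniformly convex;
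\item[(b)] $f$ is $p$-coercive;
\item[(c)] $u_o|_{\partial\Omega}$ also satisfies the upper bounded slope condition with constant $Q$.
\end{itemize}
Then \eqref{eq:pde} has a unique variational solution $u$. It is locally Lipschitz continuous in space and time, and
\begin{equation}\label{eq:main}
d(x)\,|Du(x,t)|+t\,|\partial_tu(x,t)|\le C\qquad\text{a.e.~in }\Omega_T.
\end{equation}
One can take $C=c(n)Q\sqrt{R\ell}$ in case \textup{(a)} and $C=c(n)Q\ell$ in case \textup{(c)}. In case \textup{(b)}, $C$ depends only on $n,p,\mu,Q,\ell$ and $\max_{|\xi|\le Q}f(\xi)$.
\end{theorem}

Case (b) removes the convexity of $u_o$ from \cite{BS}. In this case $u$ is also the only variational solution in the Sobolev class, see Remark \ref{rem:sobolev}. Case (a) applies to every convex integrand, for example to $|\xi|$, $\exp(|\xi|^2)$ or $|\xi_1|+\exp(\xi_2)$, with one and the same constant. Case (c) improves the time regularity in \cite{BDMS} from H\"older to Lipschitz continuity for $t>0$, without the assumption $f\in C^1$. Since multiplying $f$ by a constant rescales time, no bound for $\partial_tu$ that is independent of $f$ can improve on the rate $1/t$.

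The second theorem concerns the time-dependent integrands of \cite{SS}.

\begin{theorem}\label{thm:time}
Let $\Omega$ be strictly convex, and assume \eqref{eq:f} and \eqref{eq:datum}. Suppose that
\begin{equation}\label{eq:growth}
f(t,\xi)\le a(t)\big(1+|\xi|^q\big)\qquad\text{with }q\in[1,2)\text{ and }a\in L^1(0,T).
\end{equation}
Then \eqref{eq:pde} has a unique variational solution $u$. With $A:=\|a\|_{L^1(0,T)}$, it satisfies
\begin{equation}\label{eq:main2}
d(x)\,|Du(x,t)|\le c(n,q)\Big[Q\ell+A^{\frac12}+\big(A\,d(x)^{-q}\big)^{\frac1{2-q}}\Big]\qquad\text{a.e.~in }\Omega_T.
\end{equation}
\end{theorem}

This covers all sums $\sum_{i=1}^m a_i(t)f_i(\xi)$ with $0\le a_i\in L^1(0,T)$ and convex $f_i\ge0$ of growth at most $q$, such as $|\xi|$, $\sqrt{1+|\xi|^2}$ and $|\xi|\log(1+|\xi|)$. Strict convexity of $\Omega$ serves only to attain the boundary values continuously.

Two situations are not settled here: time-dependent integrands of quadratic or faster growth, and integrands without $p$-coercivity in general convex domains under the one-sided condition.

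Let us describe the proofs. Clarke compares a minimizer with its dilations. For a time-independent integrand, parabolic dilations yield only
\begin{equation}\label{eq:formal}
(x-y)\cdot Du(x,t)+2t\,\partial_tu(x,t)\le C\qquad\text{for all }y\in\Omega.
\end{equation}
For convex data the solution increases in time, so the second term can be dropped. In general, we need a pointwise lower bound for $\partial_tu$ although the gradient is unbounded. Such bounds are known for homogeneous operators \cite{BC}, and they were recently obtained in the interior for the $p$-Laplacian and its normalized version by Bernstein's method \cite{LLYZ,LY}. Neither method is available here.

Instead, we test the variational inequality with the running maximum of $u-kt$ in time. This gives a Caccioppoli inequality for $(\partial_tu-k)_+$ in which $f$ does not appear. It implies that the deviation of $u-kt$ from a decreasing function decays in $L^2$, at a rate that improves as the deviation becomes smaller. Spatial H\"older continuity converts this into uniform decay, and an iteration removes the deviation in finite time.

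For time-dependent integrands there is no scaling invariance, and \eqref{eq:formal} is lost. We regard Clarke's inequality as a concavity inequality and replace the center of dilation by a second solution, which lives on a small ball and has arbitrarily negative lateral values. Korevaar's maximum principle \cite{Korevaar} propagates the resulting inequality. Subquadratic growth controls the second solution independently of its lateral values.

Section \ref{sec:prelim} fixes notation and introduces strong solutions, which serve as approximations. Section \ref{sec:properties} treats comparison, continuity, uniqueness and convergence. The estimate for the time derivative is proved in Section \ref{sec:lip}. Theorems \ref{thm:main} and \ref{thm:time} are proved in Sections \ref{sec:auto} and \ref{sec:nonauto}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $v(t):=v(\cdot,t)$ and $\|\cdot\|_2:=\|\cdot\|_{L^2(\Omega)}$. Bounded convex domains have Lipschitz boundaries, and boundary values of Sobolev functions are understood as traces. A \emph{modulus} is a continuous, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

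An \emph{outer normal} at $x_o\in\partial\Omega$ is a unit vector $\nu$ with $\nu\cdot(x_o-x)\ge0$ for all $x\in\overline\Omega$. The domain is \emph{strictly convex} if $\partial\Omega$ contains no line segment. It is \emph{$R$-uniformly convex} if every $x_o\in\partial\Omega$ has an outer normal with
\begin{equation}\label{eq:uniform}
|x-x_o|^2\le2R\,\nu\cdot(x_o-x)\qquad\text{for all }x\in\overline\Omega.
\end{equation}
In this case $\ell\le2R$.

A convex function attains its maximum over a simplex at a vertex. Hence \eqref{eq:f} implies that $t\mapsto\max_{|\xi|\le L}f(t,\xi)$ is integrable for every $L$. After adding a constant, we always assume that $u_o$ vanishes at some point of $\overline\Omega$, so that $|u_o|\le Q\ell$.

\subsection{One-sided bounded slope condition}

\begin{definition}\label{def:bsc}
A function $U\colon\partial\Omega\to\R$ satisfies the \emph{lower bounded slope condition} with constant $Q$ if for each $x_o\in\partial\Omega$ there is an affine function $w$ with $|Dw|\le Q$, $w\le U$ on $\partial\Omega$ and $w(x_o)=U(x_o)$. It satisfies the \emph{upper} condition if $-U$ satisfies the lower one.
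\end{definition}

The following is a one-sided form of \cite[Lemma 2.3]{BDMS}.

\begin{lemma}\label{lem:affine}
Assume \eqref{eq:datum}. For each $x_o\in\partial\Omega$ there is an affine function $\tilde w$ with $|D\tilde w|\le3Q$, $\tilde w\le u_o$ in $\overline\Omega$ and $\tilde w(x_o)=u_o(x_o)$.
\end{lemma}

\begin{proof}
Take $w$ from Definition \ref{def:bsc} and an outer normal $\nu$ at $x_o$. Given $x\in\overline\Omega$, choose $s\ge0$ with $x+s\nu\in\partial\Omega$. Then $s\le\nu\cdot(x_o-x)$ and
\[
u_o(x)\ge w(x+s\nu)-Qs\ge w(x)-2Q\,\nu\cdot(x_o-x)=:\tilde w(x).\qedhere
\]
\end{proof}

\subsection{A criterion for local Lipschitz continuity}

\begin{lemma}\label{lem:criterion}
Let $v\in L^\infty(\Omega)$ and let $K\colon(0,\infty)\to[0,\infty)$ be continuous. Suppose that for each ball $B_\rho(y)\Subset\Omega$ and each $\epsilon\in(0,\frac12)$ there is $z\in B_\rho(y)$ such that
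\[
v(x)\le v\big((1-\epsilon)x+\epsilon z\big)+\epsilon K(\rho)\qquad\text{for a.e.~}x\in\Omega.
\]
Then $v$ is locally Lipschitz continuous, and $d\,|Dv|\le4K(d/4)+c(n)\|v\|_{L^\infty(\Omega)}$ a.e.
\end{lemma}

\begin{proof}
Let $v^\kappa$ be the standard mollification with radius $\kappa$, and fix $x$ with $d(x)>\kappa$. Averaging the hypothesis around $x$ gives
\[
v^\kappa(x)\le v^{(1-\epsilon)\kappa}\big((1-\epsilon)x+\epsilon z\big)+\epsilon K(\rho).
\]
Divide by $\epsilon$ and let $\epsilon\downarrow0$ along a sequence for which the points $z$ converge. The limit $z\in\overline{B_\rho(y)}$ satisfies
\[
(x-z)\cdot Dv^\kappa(x)\le K(\rho)-\kappa\,\partial_\kappa v^\kappa(x)\le K(\rho)+c(n)\|v\|_{L^\infty(\Omega)}.
\]
If $Dv^\kappa(x)\ne0$, choose $\rho=\frac14d(x)$ and $y=x-\frac12d(x)\,Dv^\kappa(x)/|Dv^\kappa(x)|$. Then the left-hand side is at least $\frac14d(x)|Dv^\kappa(x)|$. Now let $\kappa\downarrow0$.
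\end{proof}

\subsection{Strong solutions}
Let $G\subset\R^n$ be open, bounded and convex.

\begin{definition}
A function $u\in W^{1,2}(0,T;L^2(G))\cap L^1(0,T;W^{1,1}(G))$ with $f(t,Du)\in L^1(G_T)$ is a \emph{strong solution} in $G_T$ if, for a.e.~$t$,
\begin{equation}\label{eq:strong}
\int_Gf(t,Du(t))\dx\le\int_G\big[f(t,Du(t)+D\varphi)+\partial_tu(t)\,\varphi\big]\dx
\end{equation}
for all $\varphi\in W^{1,1}_0(G)\cap L^2(G)$. It has \emph{datum} $u_o$ if $u(0)=u_o$ and $u(t)=u_o$ on $\partial G$ for a.e.~$t$. It is \emph{global} if it is a strong solution for every $T>0$.
\end{definition}

Adding constants and translating in space preserves strong solutions. By Jensen's inequality, affine functions of $x$ are strong solutions. If $u$ is a strong solution in $\Omega_T$ with datum $u_o$ and $v$ is a comparison map, then the choice $\varphi=v-u$ gives
\begin{align}\label{eq:var2}
\int_s^\tau\!\!\int_\Omega f(t,Du)\dx\dt&\le\int_s^\tau\!\!\int_\Omega\big[\partial_tv\,(v-u)+f(t,Dv)\big]\dx\dt\\
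&\quad+\tfrac12\|(v-u)(s)\|_2^2-\tfrac12\|(v-u)(\tau)\|_2^2\nonumber
\end{align}
for $0\le s<\tau\le T$. In particular, \eqref{eq:var} holds.

We use two classical existence results, for a Lipschitz continuous datum $u_o$ on $\overline G$.

\begin{itemize}
\item[(E1)] If $f$ is time-independent and $p$-coercive, there is a global strong solution with datum $u_o$, and $\int_Gf(Du(t))\dx\le\int_Gf(Du_o)\dx$ for all $t$. This is the gradient flow \cite[Th\'eor\`emes 3.2 and 3.6]{Brezis} of the proper, convex and lower semicontinuous functional on $L^2(G)$ that equals $\int_Gf(Dv)\dx$ for $v\in u_o+W^{1,1}_0(G)$ and $+\infty$ otherwise.
\item[(E2)] Let $f=g+\theta|\xi|^2$ with $\theta>0$, where $g\ge0$ is smooth, convex in $\xi$, and $D_\xi g$ is bounded together with all its derivatives. Then there is a strong solution with datum $u_o$ which is continuous in $\overline{G_T}$, smooth in $G\times(0,T]$, and solves the equation classically. This is the theory of uniformly parabolic equations \cite[Chapters III and V]{LSU}.
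\end{itemize}

\section{Properties of solutions}\label{sec:properties}

\subsection{Comparison principle}

\begin{lemma}\label{lem:comparison}
Let $u$ and $\tilde u$ be strong solutions in $G_T$ and $\widetilde G_T$, and let $U:=G\cap\widetilde G$. If $u\le\tilde u$ on $\partial_{\mathcal P}U_T$, then $u\le\tilde u$ in $U_T$.
\end{lemma}

\begin{proof}
Extend $\varphi:=(u-\tilde u)_+$ by zero outside $U$. Use $-\varphi(t)$ in \eqref{eq:strong} for $u$, and $\varphi(t)$ in \eqref{eq:strong} for $\tilde u$. In the sum of the two inequalities the terms with $f$ cancel. Hence $\frac{\mathrm d}{\mathrm dt}\int_U\varphi^2\dx\le0$, while $\varphi(0)=0$.
\end{proof}

\subsection{Continuity in space}

\begin{lemma}\label{lem:modulus}
Assume \eqref{eq:datum}, and let $u$ be a strong solution in $\Omega_T$ with datum $u_o$. Then $|u|\le Q\ell$ and
\begin{equation}\label{eq:lower}
u(x,t)\ge u_o(x_o)-3Q|x-x_o|\qquad\text{for all }x_o\in\partial\Omega.
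\end{equation}
Suppose in addition that, for a modulus $\omega$ with $\omega(r)\ge3Qr$ on $[0,\ell]$,
\begin{equation}\label{eq:upper}
u(x,t)\le u_o(x_o)+\omega(|x-x_o|)\qquad\text{for all }x_o\in\partial\Omega.
\end{equation}
Then $u\in C^0(\overline{\Omega_T})$, $u=u_o$ on $\partial_{\mathcal P}\Omega_T$, and
\begin{equation}\label{eq:modulus}
|u(x,t)-u(y,t)|\le3\,\omega(|x-y|)\qquad\text{for all }x,y\in\overline\Omega,\ t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow by comparison with constants and with the affine functions of Lemma \ref{lem:affine}. Together with \eqref{eq:upper} they give $|u-u_o|\le2\omega(d)$. For $e\in\R^n$ and $x\in U:=\Omega\cap(\Omega-e)$ we therefore have
\[
u(x+e,t)-u(x,t)\le Q|e|+2\omega(d(x))+2\omega(d(x+e)).
\]
On $\partial U$, one of the two distances vanishes and the other is at most $|e|$. Thus $u(\cdot+e,\cdot)\le u+3\omega(|e|)$ on $\partial_{\mathcal P}U_T$, and Lemma \ref{lem:comparison} yields \eqref{eq:modulus}. Continuity in $\overline{\Omega_T}$ follows from \eqref{eq:modulus} and $u\in C^0([0,T];L^2(\Omega))$.
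\end{proof}

\begin{lemma}\label{lem:barriers}
In Lemma \ref{lem:modulus}, condition \eqref{eq:upper} holds
\begin{itemize}
\item[(i)] with $\omega(r)=3Qr$ under the upper bounded slope condition with constant $Q$;
\item[(ii)] with $\omega(r)=3Q\sqrt{2Rr}$ if $\Omega$ is $R$-uniformly convex;
\item[(iii)] with a modulus depending only on $Q$ and $\Omega$ if $\Omega$ is strictly convex.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lem:affine} to $-u_o$. For (ii), \eqref{eq:uniform} and Young's inequality give
\[
u_o(x)\le u_o(x_o)+\tfrac12Q\sigma+QR\sigma^{-1}\,\nu\cdot(x_o-x)\qquad\text{for all }\sigma>0.
\]
The right-hand side is affine, so it also bounds $u(x,t)$. Choose $\sigma=\sqrt{2R|x-x_o|}$.

For (iii), let $\sigma\in(0,\ell)$. By compactness there is $\kappa_\sigma>0$ such that $\nu\cdot(x_o-x)\ge\kappa_\sigma$ for all $x_o\in\partial\Omega$, all outer normals $\nu$ at $x_o$, and all $x\in\overline\Omega$ with $|x-x_o|\ge\sigma$. Hence $u_o$, and therefore $u$, lies below $u_o(x_o)+Q\sigma+Q\ell\kappa_\sigma^{-1}\nu\cdot(x_o-x)$. Take $\omega(r)=3Qr+Q\inf_\sigma(\sigma+\ell\kappa_\sigma^{-1}r)$.
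\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
Under assumption \eqref{eq:f}, problem \eqref{eq:pde} has at most one variational solution.
\end{lemma}

\begin{proof}
Let $u,\tilde u$ be variational solutions. The choice $v=u_o$ shows that both have finite energy. Set $m:=\frac12(u+\tilde u)$ and
\[
m_h(t):=e^{-t/h}u_o+\frac1h\int_0^te^{(s-t)/h}m(s)\,\mathrm ds,\qquad\text{so that}\quad\partial_tm_h=\frac{m-m_h}h.
\]
For $\sigma>0$ define
\[
v:=u_o+(m_h-u_o-\sigma)_+-(u_o-m_h-\sigma)_+.
\]
Since $m$ is continuous, $v=u_o$ outside $\Omega'\times[0,T]$ for some $\Omega'\Subset\Omega$ independent of $h$. Thus $v$ is a comparison map with $v(0)=u_o$, and $Dv$ is bounded independently of $h$. Moreover,
\[
\partial_tv\,(v-m)=\partial_tv\,(m_h-m)+\partial_tv\,(v-m_h)\le-\sigma\,\partial_t|v-u_o|,
\]
so the integral of this expression over $\Omega_\tau$ is nonpositive. Adding \eqref{eq:var} for $u$ and $\tilde u$ and using convexity, we obtain
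\[
\tfrac14\|(u-\tilde u)(\tau)\|_2^2\le2\iint_{\Omega_\tau}\big[f(t,Dv)-f(t,Dm)\big]\dx\dt.
\]
Take $\sigma$ such that $\{|m-u_o|=\sigma\}$ is a null set. Along a sequence $h\downarrow0$ we have $m_h\to m$ uniformly and $Dm_h\to Dm$ a.e. By dominated convergence, and since $Dm=Du_o$ a.e.~on $\{m=u_o\}$, the limit of the right-hand side is at most
\[
2\iint_{\{0<|m-u_o|<\sigma\}}f(t,Du_o)\dx\dt.
\]
This tends to zero with $\sigma$.
\end{proof}

\subsection{Convergence of approximations}

\begin{lemma}\label{lem:compact}
Let $f$ and $f_j$, $j\in\N$, satisfy \eqref{eq:f} and
\begin{equation}\label{eq:fconv}
\lim_{j\to\infty}\int_0^T\max_{|\xi|\le L}|f_j(t,\xi)-f(t,\xi)|\dt=0\qquad\text{for every }L>0.
\end{equation}
Let $u_j$ be strong solutions for $f_j$ with datum $u_o$ that satisfy \eqref{eq:modulus} with a common modulus. Then a subsequence converges uniformly in $\overline{\Omega_T}$. If the limit $u$ belongs to $\Kloc$, it is a variational solution for $f$.
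\end{lemma}

\begin{proof}
All slices $u_j(s)$ lie in a fixed compact subset of $C^0(\overline\Omega)$, on which uniform convergence and $L^2$-convergence agree. Given $\sigma>0$, we can therefore find $L$ such that every slice $u_j(s)$ has $L^2$-distance at most $\sigma$ from some $v\in u_o+C_0^\infty(\Omega)$ with $|Dv|\le L$. By \eqref{eq:var2},
\[
\|u_j(\tau)-v\|_2^2\le\sigma^2+2|\Omega|\int_s^\tau\max_{|\xi|\le L}f_j(t,\xi)\dt\qquad\text{for }\tau>s.
\]
The integrands on the right are equi-integrable by \eqref{eq:fconv}. Hence the $u_j$ are equicontinuous, and a subsequence converges uniformly.

The right-hand side of \eqref{eq:var} passes to the limit. For the left-hand side, let $\Omega'\Subset\Omega$ and let $u_j^\kappa$ be the spatial mollification with a small radius $\kappa$. Since $Du_j^\kappa\to Du^\kappa$ uniformly in $\Omega'_T$, \eqref{eq:fconv} and Jensen's inequality give
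\[
\iint_{\Omega'_\tau}f(t,Du^\kappa)\dx\dt=\lim_{j\to\infty}\iint_{\Omega'_\tau}f_j(t,Du_j^\kappa)\dx\dt\le\liminf_{j\to\infty}\iint_{\Omega_\tau}f_j(t,Du_j)\dx\dt.
\]
Let $\kappa\downarrow0$ and $\Omega'\uparrow\Omega$, and apply Fatou's lemma.
\end{proof}

\section{Lipschitz continuity in time}\label{sec:lip}

In this section $f\colon\R^n\to[0,\infty)$ is an arbitrary convex function, and $\F(v):=\int_\Omega f(Dv)\dx$. We consider a global strong solution $u\in C^0(\overline\Omega\times[0,\infty))$ with datum $u_o$. No bounded slope condition is needed.

\begin{theorem}\label{thm:dt}
Suppose that $|u(x,t)-u(y,t)|\le\Lambda|x-y|^\alpha$ for all $x,y\in\overline\Omega$ and $t\ge0$, where $\Lambda>0$ and $\alpha\in(0,1]$. Then
\[
|\partial_tu(x,t)|\le\frac{112\,n}{\alpha}\,\frac{\Lambda\ell^\alpha}{t}\qquad\text{a.e.~in }\Omega\times(0,\infty).
\]
\end{theorem}

The proof is divided into three steps.

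\subsection{A Caccioppoli inequality for the time derivative}
The next lemma is a one-sided counterpart of the regularizing effect for gradient flows in \cite[Chapter III]{Brezis}. The role of the minimizer is taken by a running maximum, as in Riesz's rising sun lemma.

\begin{lemma}\label{lem:cacc}
Let $k\ge0$ and $0\le s<S$. Set $w:=u-kt$ and
\[
z(x,t):=\max_{t\le\tau\le S}w(x,\tau)-w(x,t).
\]
Then
\[
\int_s^S\!\!\int_\Omega(t-s)\,(\partial_tu-k)_+^2\dx\dt\le\tfrac12\|z(s)\|_2^2.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $s>0$. For $h\in(0,s)$ and $t\in[0,S]$ define
\[
M_h(t):=\max\{w(t+jh):j\in\N_0,\ t+jh\le S\},\qquad z_h:=M_h-w\ge0.
\]
The lateral values of $u$ are independent of time and $k\ge0$. Hence $z_h(t)\in W_0^{1,1}(\Omega)$ for a.e.~$t$. Since $M_h(t)$ is a maximum of finitely many time slices, the function
\[
\Gamma(t):=\F(w(t))-\F(M_h(t))-k\int_\Omega z_h(t)\dx
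\]
is integrable on $(0,S)$. It vanishes on $(S-h,S)$. Taking $\varphi=z_h(t)$ in \eqref{eq:strong} and writing $\partial_tu=\partial_tw+k$, we get
\begin{equation}\label{eq:G1}
\Gamma(t)\le\int_\Omega\partial_tw(t)\,z_h(t)\dx.
\end{equation}

For $t\in(h,S)$ we have $M_h(t-h)=\max\{w(t-h),M_h(t)\}$. Therefore the function $m(t):=\min\{w(t-h),M_h(t)\}$ satisfies
\begin{gather*}
m(t)-w(t)=z_h(t)-z_h(t-h),\\
\F(m(t))+\F(M_h(t-h))=\F(w(t-h))+\F(M_h(t)).
\end{gather*}
Taking $\varphi=m(t)-w(t)$ in \eqref{eq:strong} and inserting these identities gives
\begin{equation}\label{eq:G2}
\Gamma(t)-\Gamma(t-h)\le\int_\Omega\partial_tw(t)\,\big(z_h(t)-z_h(t-h)\big)\dx.
\end{equation}

Let $\zeta(t):=(t-s)_+$. Because $\zeta=0$ on $(0,h)$ and $\Gamma=0$ on $(S-h,S)$,
\[
\int_h^S\zeta(t)\big(\Gamma(t)-\Gamma(t-h)\big)\dt=-\int_0^S\big(\zeta(t+h)-\zeta(t)\big)\Gamma(t)\dt.
\]
We multiply \eqref{eq:G2} by $\zeta(t)/h$, integrate, and estimate the last integral by \eqref{eq:G1}. Since $w(t)-m(t)=\max\{w(t)-w(t-h),-z_h(t)\}$, the result is
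\begin{align}\label{eq:G3}
\int_s^S\!\!\int_\Omega\zeta\,\partial_tw\,&\max\Big\{\frac{w(t)-w(t-h)}h,-\frac{z_h}h\Big\}\dx\dt\\
&\le\int_0^S\!\!\int_\Omega\frac{\zeta(t+h)-\zeta(t)}h\,\partial_tw\,z_h\dx\dt.\nonumber
\end{align}

The difference quotient of $w$ converges to $\partial_tw$ in $L^2$. Replacing it by $\partial_tw$ thus changes the left-hand side by a quantity that vanishes as $h\downarrow0$. Moreover, $b\max\{b,b'\}\ge b_+^2$ for all $b\in\R$ and $b'\le0$. Since $z_h\to z$ uniformly, \eqref{eq:G3} implies
\[
\int_s^S\!\!\int_\Omega\zeta\,(\partial_tw)_+^2\dx\dt\le\int_s^S\!\!\int_\Omega z\,\partial_tw\dx\dt.
\]
For a.e.~$x$, the function $t\mapsto(w+z)(x,t)$ is absolutely continuous and is locally constant where $z>0$. Hence $z\,\partial_tw=-z\,\partial_tz$ a.e. As $z(S)=0$, the last integral equals $\frac12\|z(s)\|_2^2$.
\end{proof}

\subsection{Decay of the defect}
For $k,s\ge0$ and $\delta>0$, we say that $u$ has property $\mathcal M(k,\delta,s)$ if
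\[
u(x,\tau)-u(x,t)\le k(\tau-t)+\delta\qquad\text{for all }x\in\overline\Omega\text{ and }\tau\ge t\ge s.
\]

\begin{lemma}\label{lem:decay}
Assume $\mathcal M(k,\delta,s)$. For $H>0$ let $k':=k+\delta/H$ and
\[
z(x,t):=\sup_{\tau\ge t}\big[u(x,\tau)-u(x,t)-k'(\tau-t)\big].
\]
Then $\|z(t)\|_2\le2^{-N}\delta\,|\Omega|^{\frac12}$ for all $N\in\N$ and $t\ge s+2NH$.
\end{lemma}

\begin{proof}
For $t\ge s$ the bracket is at most $\delta\,(1-(\tau-t)/H)$. Hence $0\le z\le\delta$, and the supremum is attained in $[t,t+H]$. With $g:=(\partial_tu-k')_+$ this gives $z(t)\le\int_t^{t+H}g(\tau)\dtau$. We apply this at time $t+2H$, and then use Lemma \ref{lem:cacc} with $k'$ on the interval $[t,t+3H]$:
\[
\|z(t+2H)\|_2^2\le H\int_{t+2H}^{t+3H}\|g(\tau)\|_2^2\dtau
\le\frac12\int_t^{t+3H}(\tau-t)\|g(\tau)\|_2^2\dtau\le\frac14\|z(t)\|_2^2.
\]
The claim follows by applying this estimate $N$ times.
\end{proof}

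\subsection{Iteration}
An iteration over scales with summable losses is also used in \cite{LY}, there to compare different regularizations of the equation.

\begin{proof}[Proof of Theorem \ref{thm:dt}]
Let $\delta_0:=2\Lambda\ell^\alpha$ and $H>0$. For $j\in\N_0$ choose an integer $N_j$ with $(j+5)\frac n\alpha\le N_j\le(j+6)\frac n\alpha$. Set $k_0=s_0=0$ and
\[
\delta_j:=4^{-j}\delta_0,\quad H_j:=2^{-j}H,\quad k_{j+1}:=k_j+\frac{\delta_j}{H_j},\quad s_{j+1}:=s_j+2N_jH_j.
\]
We claim that $\mathcal M(k_j,\delta_j,s_j)$ holds for all $j$. For $j=0$ this follows from the H\"older condition, since $u$ is constant in time at any boundary point.

Assume the claim for $j$. Let $z$ be the function of Lemma \ref{lem:decay} with $k'=k_{j+1}$, and let $t\ge s_{j+1}$. The function $z(t)$ is $\alpha$-H\"older continuous with constant $2\Lambda$. For $x\in\overline\Omega$ and $\theta\in(0,1)$, the set $x+\theta(\Omega-x)$ is contained in $\Omega$ and has measure $\theta^n|\Omega|$. Averaging over this set gives
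\[
z(x,t)\le2\Lambda(\theta\ell)^\alpha+\big(\theta^n|\Omega|\big)^{-\frac12}\|z(t)\|_2\le\theta^\alpha\delta_0+\theta^{-\frac n2}2^{-N_j}\delta_j.
\]
Choose $\theta^\alpha=2^{-2j-3}$. Since $N_j\ge3+(j+\frac32)\frac n\alpha$, each of the two terms is at most $\delta_j/8$. Hence $z(x,t)\le\delta_{j+1}$, which is $\mathcal M(k_{j+1},\delta_{j+1},s_{j+1})$.

Now $\delta_j\to0$, whereas
\[
k_j\le\frac{2\delta_0}H\qquad\text{and}\qquad s_j\le\frac{2nH}\alpha\sum_{i=0}^\infty(i+6)2^{-i}=\frac{28\,nH}\alpha.
\]
Thus $\partial_tu\le2\delta_0/H$ a.e.~for $t\ge28nH/\alpha$. As $H$ is arbitrary, $t\,\partial_tu\le56\,n\delta_0/\alpha$. Finally, $-u$ is a strong solution for the integrand $f(-\xi)$, which gives the lower bound.
\end{proof}

\section{Time-independent integrands (Proof of Theorem \ref{thm:main})}\label{sec:auto}

\subsection{Dilations}
We start with the parabolic form of Clarke's comparison; cf.~\cite{Clarke,BS}.

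\begin{lemma}\label{lem:dilation}
Let $f$ be time-independent, assume \eqref{eq:datum}, and let $u$ be a global strong solution with datum $u_o$. For $y\in\Omega$ and $\epsilon\in(0,1)$ write $x_\epsilon:=(1-\epsilon)x+\epsilon y$. Then
\[
u(x,t)\le u\big(x_\epsilon,(1-\epsilon)^2t\big)+5Q\ell\epsilon\qquad\text{for all }t\ge0\text{ and a.e.~}x\in\Omega.
\]
\end{lemma}

\begin{proof}
The formula $\tilde u(x_\epsilon,(1-\epsilon)^2t):=(1-\epsilon)u(x,t)$ defines a global strong solution over the domain $(1-\epsilon)\Omega+\epsilon y\subset\Omega$. We have $|x-x_\epsilon|\le\ell\epsilon$ and $|u_o|\le Q\ell$. Hence $\tilde u\le u+2Q\ell\epsilon$ at the initial time, and \eqref{eq:lower} gives $\tilde u\le u+4Q\ell\epsilon$ on the lateral boundary of the smaller cylinder. By Lemma \ref{lem:comparison}, the last inequality holds throughout. Now use $\epsilon u\le Q\ell\epsilon$.
\end{proof}

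\subsection{An upper barrier for coercive integrands}
H\"older continuity under $p$-coercivity is known from \cite{Stanin}. For completeness we derive the estimate that we need, by the method of \cite{Clarke,BMT}.

\begin{lemma}\label{lem:holder}
Assume \eqref{eq:datum} and \eqref{eq:coercive}, and let $u$ be the solution from \textup{(E1)}. Then \eqref{eq:upper} holds with
\[
\omega(r)=Cr^\alpha,\qquad\alpha=\frac{p-1}{n+p-1},
\]
where $C$ depends only on $n,p,\mu,Q,\ell$ and $\max_{|\xi|\le Q}f(\xi)$.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates $x=(x',x_n)$ such that $x_o=0$ and
\[
\Omega\subset W:=B'\times(0,\ell),\qquad B':=\{x'\in\R^{n-1}:|x'|<\ell\}.
\]
Let $b$ be the solution from (E1) in $W$ with datum $b_o(x):=Q|x|$. Then $\|Db(t)\|_{L^p(W)}\le C$ for all $t$. Comparison with the affine functions supporting $b_o$ gives $b\ge b_o$. Two further applications of Lemma \ref{lem:comparison} show that $u\le u_o(0)+b$ in $\Omega$ and that $b$ is nondecreasing in time.

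The datum $b_o$ satisfies \eqref{eq:datum} in $W$, and $\operatorname{diam}W\le3\ell$. Lemma \ref{lem:dilation} and the monotonicity in time therefore give
\begin{equation}\label{eq:b}
b(x,t)\le b\big((1-\epsilon)x+\epsilon y,t\big)+15Q\ell\epsilon\qquad\text{for }y\in W,\ \epsilon\in(0,1).
\end{equation}
By Lemma \ref{lem:criterion}, $b(t)$ is locally Lipschitz continuous, so \eqref{eq:b} holds for every $x\in W$.

Fix $x\in\Omega$ and set $S':=(1-\epsilon)x'+\epsilon B'$. For a.e.~$t$ and a.e.~$\zeta\in S'$ we have
\[
b(\zeta,x_n,t)\le Q(|x|+\ell\epsilon)+\int_0^{x_n}|Db(\zeta,r,t)|\,\mathrm dr.
\]
We average \eqref{eq:b} over $y\in B'\times\{x_n\}$ and apply H\"older's inequality. This yields
\[
b(x,t)\le Q|x|+16Q\ell\epsilon+C\epsilon^{-\frac{n-1}p}|x|^{\frac{p-1}p}.
\]
The choice $\epsilon=(|x|/\ell)^\alpha$ gives $b(x,t)\le C|x|^\alpha$. Finally, we enlarge $C$ so that $Cr^\alpha\ge3Qr$ on $[0,\ell]$.
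\end{proof}

\subsection{Conclusion of the proof}
Suppose first that $f$ is $p$-coercive, and let $u$ be the solution from (E1). By Lemmas \ref{lem:modulus}, \ref{lem:barriers} and \ref{lem:holder}, $u$ satisfies the hypothesis of Theorem \ref{thm:dt}. In case (a) we have $\alpha=\frac12$ and $\Lambda=9Q\sqrt{2R}$. In case (c) we have $\alpha=1$ and $\Lambda=9Q$. In case (b) the constants come from Lemma \ref{lem:holder}. Thus
\[
t\,|\partial_tu|\le C_1:=112\,n\alpha^{-1}\Lambda\ell^\alpha.
\]
For $\epsilon\in(0,\frac12)$ we combine this with Lemma \ref{lem:dilation} and find
\[
u(x,t)\le u(x_\epsilon,t)+2C_1\log\tfrac1{1-\epsilon}+5Q\ell\epsilon\le u(x_\epsilon,t)+(4C_1+5Q\ell)\,\epsilon.
\]
Lemma \ref{lem:criterion}, applied with $z=y$, now gives $d\,|Du|\le c(n)(C_1+Q\ell)$. This proves \eqref{eq:main} with the stated constants. In particular $u\in\Kloc$, and $u$ is a variational solution by \eqref{eq:var2}.

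If $f$ is not $p$-coercive, we are in case (a) or (c). Apply the preceding argument to $f_j(\xi):=f(\xi)+|\xi|^2/j$. The modulus in \eqref{eq:modulus} and the constant in \eqref{eq:main} do not depend on $j$. By Lemma \ref{lem:compact}, a subsequence of the solutions converges uniformly. The limit inherits \eqref{eq:main} and is therefore a variational solution. Uniqueness follows from Lemma \ref{lem:unique}. \qed

\begin{remark}\label{rem:sobolev}
In case (b), suppose that a function
\[
\tilde u\in L^p(0,T;u_o+W_0^{1,p}(\Omega))\cap C^0([0,T];L^2(\Omega))
\]
satisfies \eqref{eq:var} for all $v$ in this class with $\partial_tv\in L^2(\Omega_T)$. Then $v=u$ is admissible. Using \eqref{eq:strong} with $\varphi=\tilde u-u$, we get
\[
\tfrac12\|(u-\tilde u)(\tau)\|_2^2\le\iint_{\Omega_\tau}\big[\partial_tu\,(u-\tilde u)+f(Du)-f(D\tilde u)\big]\dx\dt\le0.
\]
Hence $\tilde u=u$, and \eqref{eq:main} is a regularity result for solutions in the Sobolev class.
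\end{remark}

\section{Time-dependent integrands (Proof of Theorem \ref{thm:time})}\label{sec:nonauto}

\subsection{Regularization}
Extend $f$ and $a$ by zero for $t\notin[0,T]$, and define
\[
\hat f_j(t,\xi):=\inf_{\zeta\in\R^n}\big[f(t,\zeta)+j|\xi-\zeta|\big].
\]
This function is convex and $j$-Lipschitz in $\xi$, and $0\le\hat f_j\le f$. For fixed $t$ and $L$, it coincides with $f$ on $\{|\xi|\le L\}$ once $j$ is large. By dominated convergence, $\hat f_j$ satisfies \eqref{eq:fconv}.

Let $g_j$ be a mollification of $\hat f_j$ in $(t,\xi)$, with a radius less than $1$ and so small that $\int_0^T\max_{|\xi|\le j}|g_j-\hat f_j|\dt\le1/j$. Then $f_j:=g_j+|\xi|^2/j$ satisfies \eqref{eq:fconv} and the assumptions of (E2). Moreover, \eqref{eq:growth} gives
\begin{equation}\label{eq:fj}
0\le f_j(t,\xi)\le3a_j(t)\big(1+|\xi|^q\big)+\tfrac1j|\xi|^2,\qquad\|a_j\|_{L^1(0,T)}\le A,
\end{equation}
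where $a_j$ is the mollification of $a$.

Let $u_j$ be the solution from (E2) with datum $u_o$. By Lemmas \ref{lem:modulus}, \ref{lem:barriers}(iii) and \ref{lem:compact}, we may assume that $u_j\to u$ uniformly in $\overline{\Omega_T}$.

Fix a ball $B:=B_\rho(y)\Subset\Omega$ and $\epsilon\in(0,\frac12)$, and set $N:=4Q\ell/(\epsilon\rho)$. Let $\beta_j$ be the solution from (E2) in $B_T$ for the integrand $f_j$, with the datum
\[
z\mapsto-N\big(|z-y|-\tfrac\rho2\big)_+.
\]
By comparison with constants, $-N\rho/2\le\beta_j\le0$.

\subsection{A three-point inequality}
The next proof is Korevaar's concavity argument \cite{Korevaar}, applied to two different solutions; see \cite{ILS} for related inequalities between several solutions.

\begin{lemma}\label{lem:three}
For all $x\in\overline\Omega$, $z\in\overline B$ and $t\in[0,T]$,
\[
u_j(x,t)\le u_j\big((1-\epsilon)x+\epsilon z,t\big)+\epsilon\big(5Q\ell+|\beta_j(z,t)|\big).
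\]
\end{lemma}

\begin{proof}
We omit the index $j$ on $u_j$ and $\beta_j$. The point $x_\epsilon:=(1-\epsilon)x+\epsilon z$ always lies in the open set $\Omega$. Since $|u|\le Q\ell$, it suffices to prove that
\[
\Theta(x,z,t):=(1-\epsilon)u(x,t)+\epsilon\big(\beta(z,t)-4Q\ell\big)-u(x_\epsilon,t)\le0.
\]
For $t=0$ this follows from the Lipschitz continuity of $u_o$ and from $\beta\le0$. For $x\in\partial\Omega$ it follows from \eqref{eq:lower} with $x_o=x$. For $z\in\partial B$ we have $\Theta\le2Q\ell-\epsilon N\rho/2=0$.

Suppose that $\Theta$ is positive somewhere. For small $\sigma>0$, the function $\Theta-\sigma t$ then attains its maximum at a point of $\Omega\times B\times(0,T]$. At this point $\partial_t\Theta\ge\sigma$. The conditions $D_x\Theta=D_z\Theta=0$ show that
\[
Du(x,t)=Du(x_\epsilon,t)=D\beta(z,t)=:\xi.
\]
The Hessian of $e\mapsto\Theta(x+e,z+e,t)$ at $e=0$ is
\[
X:=(1-\epsilon)D^2u(x,t)+\epsilon D^2\beta(z,t)-D^2u(x_\epsilon,t)\le0.
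\]
As the three gradients coincide, the equation gives $\partial_t\Theta=\operatorname{tr}\big(D_\xi^2f_j(t,\xi)X\big)\le0$. This is a contradiction.
\end{proof}

\subsection{An estimate independent of the lateral values}
Local bounds that do not depend on the lateral data are typical of singular diffusion, cf.~\cite{DH}. The following one needs no ellipticity.

\begin{lemma}\label{lem:local}
There is $c=c(n,q)$ such that, for every $t\in[0,T]$,
\[
\min_{|z-y|\le\rho/4}|\beta_j(z,t)|\le c\Big[A^{\frac12}+\big(A\rho^{-q}\big)^{\frac1{2-q}}+N\sqrt{T/j}\Big].
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_j$ and $m:=4/(2-q)$. Let $\eta\in C_0^\infty(B_{\rho/2}(y))$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_{\rho/4}(y)$ and $|D\eta|\le5/\rho$. On $\{\eta>0\}$ put $\zeta:=-m\beta D\eta/\eta$. We test the equation with $\eta^m\beta$. By convexity and $f_j\ge0$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_B\eta^m\beta^2\dx
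=\int_{\{\eta>0\}}\eta^mD_\xi f_j(t,D\beta)\cdot(\zeta-D\beta)\dx
\le\int_{\{\eta>0\}}\eta^mf_j(t,\zeta)\dx.
\]
Since $m-q\ge mq/2$ and $|\beta|\le N\rho/2$, estimate \eqref{eq:fj} yields
\[
\eta^mf_j(t,\zeta)\le c\,a_j(t)\Big(1+\rho^{-q}\big(\eta^m\beta^2\big)^{\frac q2}\Big)+\frac{cN^2}j.
\]
The function $\eta^m\beta^2$ vanishes at $t=0$. Integrating in time and using H\"older's inequality, we see that $Y:=\sup_t|B|^{-1}\int_B\eta^m\beta(t)^2\dx$ satisfies
\[
Y\le cA\big(1+\rho^{-q}Y^{\frac q2}\big)+\frac{cTN^2}j.
\]
Because $q<2$, Young's inequality gives
\[
Y\le c\Big[A+\big(A\rho^{-q}\big)^{\frac2{2-q}}+\frac{TN^2}j\Big].
\]
The minimum in the statement is at most $2^n\sqrt Y$.
\end{proof}

\subsection{Conclusion of the proof}
Fix $t\in[0,T]$. We apply Lemma \ref{lem:three} at a point $z_j$ where the minimum in Lemma \ref{lem:local} is attained. Then we let $j\to\infty$ along a subsequence with $z_j\to z\in B_\rho(y)$. Since $N$ does not depend on $j$, the term $N\sqrt{T/j}$ disappears, and we obtain
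\[
u(x,t)\le u\big((1-\epsilon)x+\epsilon z,t\big)+\epsilon K(\rho)\qquad\text{for all }x\in\overline\Omega,
\]
where
\[
K(\rho):=5Q\ell+c(n,q)\Big[A^{\frac12}+\big(A\rho^{-q}\big)^{\frac1{2-q}}\Big].
\]
The ball $B_\rho(y)\Subset\Omega$ and the number $\epsilon\in(0,\frac12)$ were arbitrary, and $|u|\le Q\ell$. Lemma \ref{lem:criterion}, applied to $u(t)$, therefore gives \eqref{eq:main2}. In particular $u\in\Kloc$. By Lemma \ref{lem:compact}, $u$ is a variational solution, and by Lemma \ref{lem:unique} it is the only one. \qed

\end{document}
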